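\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\inte}{\mathrm{int}}

\begin{document}

\title[The optimal regularity for rational mode locking]{The optimal regularity for rational mode locking on the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homeomorphism of the torus, homotopic to the identity, whose rotation set has interior. We say that $f$ is locked at a rational vector $\rho$ unless there are both arbitrarily small $C^0$-perturbations that remove $\rho$ from the rotation set and arbitrarily small ones that make it an interior point. Addas-Zanata and Le Calvez proved that area preserving analytic diffeomorphisms are locked, and asked whether there is a smooth, or at least a differentiable, area preserving map that is not. We answer both questions. Every area preserving diffeomorphism with Lipschitz derivative is locked at every rational vector, with no assumption on its periodic points. On the other hand, there is an area preserving diffeomorphism, of class $C^{1+\alpha}$ for all $\alpha<1$, that is not locked. We also show that the preservation of area cannot be dropped, even for analytic diffeomorphisms.
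\end{abstract}

\maketitle

\section{Introduction and main results}

When the rotation set of a family of torus homeomorphisms grows and reaches a rational vector, one expects this vector to stay on the frontier for a while before it becomes an interior point. This happens in the family studied by Boyland, de Carvalho and Hall \cite{BCH}. Addas-Zanata and Le Calvez \cite{AL} asked how general the phenomenon is, and found that it depends on the regularity of the map and on the preservation of area. The purpose of this paper is to determine what has to be assumed.

We use the following notation.

\smallskip
\noindent-\enskip $\pi:\R^2\to\T^2=\R^2/\Z^2$ is the covering projection, and $\mathcal H$ is the space of lifts of homeomorphisms of $\T^2$ homotopic to the identity, with the uniform distance.

\smallskip
\noindent-\enskip A diffeomorphism is of class $C^{1+\alpha}$ if its derivative is $\alpha$-H\"older, and of class $C^{1,1}$ if its derivative is Lipschitz. Every $C^2$ diffeomorphism in $\mathcal H$ is $C^{1,1}$.

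\smallskip
\noindent-\enskip The \emph{rotation set} $\rho(F)$ of $F\in\mathcal H$ is the set of limits of sequences $(F^{n_k}(z_k)-z_k)/n_k$ with $n_k\to\infty$. It is compact and convex \cite{MZ}.

\smallskip
\noindent-\enskip An \emph{$\varepsilon$-chain} is a sequence $(z_i)$ such that $|z_{i+1}-F(z_i)|<\varepsilon$ for all $i$. A set is \emph{free} if it is disjoint from its image.

\smallskip
\noindent-\enskip $F$ is \emph{locked at $\rho\in\Q^2$} if it has a neighborhood $\mathcal U$ in $\mathcal H$ such that either $\rho\in\rho(F')$ for all $F'\in\mathcal U$, or $\rho\notin\inte(\rho(F'))$ for all $F'\in\mathcal U$.

\smallskip
The main theorem of \cite{AL} says that an area preserving analytic diffeomorphism whose rotation set has interior is locked at the rational points of the frontier. The same paper treats $C^2$ diffeomorphisms whose relevant periodic points have an eigenvalue different from $1$. It also gives two maps that are not locked: a $C^\infty$ diffeomorphism that does not preserve area, and an area preserving homeomorphism. Its authors ask whether the second example can be made smooth, or even differentiable. Later work \cite{A,ALiu} applies their local analysis to smooth maps, assuming that the periodic points are isolated and satisfy a \L ojasiewicz condition. Our main result needs no assumption of this kind.

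\begin{theorem}\label{main}
Let $F\in\mathcal H$ be an area preserving diffeomorphism of class $C^{1,1}$ such that $\rho(F)$ has non empty interior. Then $F$ is locked at every $\rho\in\Q^2$.
\end{theorem}

It follows from a more precise statement, which also covers rotation sets without interior.

\begin{theorem}\label{precise}
Let $F\in\mathcal H$ be an area preserving diffeomorphism of class $C^{1,1}$ such that every connected component of $\fix(F)$ is bounded. Then one of the following holds:

\noindent-\enskip $F-\Id$ has non zero index along some loop of $\R^2\setminus\fix(F)$, so that every $F'$ close to $F$ has a fixed point;

\noindent-\enskip there exist $\varepsilon>0$, $D>0$ and a unit vector $u$ such that $\langle z_n-z_0,u\rangle\geq -D$ for every $\varepsilon$-chain $(z_i)_{0\leq i\leq n}$. In particular $\rho(F')\subset\{v:\langle v,u\rangle\geq0\}$ for every $F'$ close to $F$.
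\end{theorem}

The identity shows that some hypothesis on $\fix(F)$ is needed. The next two results show that the regularity in Theorem \ref{main} is optimal in the H\"older scale, and that no regularity can replace the preservation of area.

\begin{theorem}\label{holder}
There exists an area preserving diffeomorphism $F\in\mathcal H$, of class $C^{1+\alpha}$ for every $\alpha<1$ and of class $C^\infty$ outside $\fix(F)=\Z^2$, such that $\rho(F)$ has non empty interior and $F$ is not locked at $(0,0)$.
\end{theorem}

\begin{theorem}\label{analytic}
There exists an analytic diffeomorphism $F\in\mathcal H$ such that $\fix(F)=\Z^2$, $\rho(F)$ has non empty interior and $F$ is not locked at $(0,0)$.
\end{theorem}

We will use two results of Franks.

\smallskip
\noindent(F1) \cite[Proposition 1.3]{F1} Let $F$ be an orientation preserving homeomorphism of the plane. Suppose that $(D_i)_{i\in\Z/n\Z}$ are pairwise disjoint free open topological disks and that $F(D_i)$ meets $D_{i+1}$ for every $i$. Then $F-\Id$ has index $1$ along some simple closed curve.

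\smallskip
\noindent(F2) \cite{F2,F3} A rational vector that is an extremal point or an interior point of $\rho(F)$ is the rotation vector of a periodic orbit. If this vector is $(0,0)$, then $F$ has a fixed point.

\smallskip
In \cite{AL} the fixed points of index zero are described by a normal form, and periodic orbits are then rerouted around them. We keep the idea of rerouting, but no normal form is available. We use instead Poincar\'e's generating function $S$, which one iterate of $F$ almost preserves. Generating functions were applied to isolated degenerate fixed points in \cite{Y,LSV}. The main new point is that the errors in the conservation of $S$ cannot accumulate near the fixed point set. We prove this by a flux estimate in an isolating block, in the spirit of Conley \cite{C}. The passage from chains to rotation sets follows Franks \cite{F3}; see also \cite{GK}. Our two examples use the mechanism of the examples of \cite{AL}, namely two homoclinic orbits running against the rotation set. What is new in them is the regularity.

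Section 2 contains the local study near a component of the fixed point set. In Section 3 we deduce that there are no large periodic chains. The four theorems are proved in Section 4.

\section{Local study near a component of the fixed point set}

In this section and the next one, $F\in\mathcal H$ is an area preserving $C^{1,1}$ diffeomorphism and $K=\fix(F)$. We assume that
\begin{itemize}
\item[(H1)] every component of $K$ is compact;
\item[(H2)] $F-\Id$ has index zero along every loop of $\R^2\setminus K$.
\end{itemize}

\subsection{Chains with small relative jumps}
Let $k\geq1$ be a Lipschitz constant for $F$ and $F^{-1}$. Set $a=1/(8k)$ and $\Delta(z)=|F(z)-z|$. We write $z\prec z'$ if there is a sequence $z=z_0,\dots,z_n=z'$, with $n\geq1$, such that
$$|z_{i+1}-F(z_i)|<a\,\Delta(z_{i+1})\qquad(0\leq i<n).$$
This relation is transitive, and $z\prec z'$ implies $z'\notin K$.

\begin{lemma}\label{nocycle}
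There is no point $z$ such that $z\prec z$.
\end{lemma}

\begin{proof}
Suppose that $z_n=z_0$ in a sequence as above, and set $D_i=B(z_i,a\Delta(z_i))$. Then $F(z_i)\in D_{i+1}$. If $D_i$ meets $D_j$ and $\Delta(z_i)\geq\Delta(z_j)$, their union lies in $B(z_i,3a\Delta(z_i))$, which is free because $3a(k+1)<1$. Choose $i<j$ with $D_i\cap D_j\neq\emptyset$ and $j-i$ minimal. Then $j-i\geq2$, and (F1) applies to $D_i\cup D_j,D_{i+1},\dots,D_{j-1}$. This contradicts (H2).
\end{proof}

\subsection{The generating function}
Fix a component $C$ of $K$. At a point of $K$ the matrix $DF$ has the eigenvalue $1$, since otherwise the point would be isolated in $K$, with index $\pm1$. As $\det DF=1$, the matrix $DF-I$ is nilpotent. The map $m=\frac12(\Id+F)$ therefore has invertible derivative on $K$. It fixes $K$ pointwise, so it is a diffeomorphism between two neighborhoods of $C$. On a small neighborhood $U$ of $C$ we define
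$$X=(F-\Id)\circ m^{-1}.$$
This vector field is $C^{1,1}$, its zero set is $K\cap U$, and $DX=DF-I$ on $K\cap U$.

Write $F-\Id=(d_1,d_2)$. The differential of the form $d_1\,dm_2-d_2\,dm_1$ is $dF_1\wedge dF_2-dx\wedge dy=0$, so this form is exact on $\R^2$. Hence there is a function $S$ on $U$, with Lipschitz second derivative, such that $X=(\partial_yS,-\partial_xS)$. By Sard's theorem $S$ is constant on $C$, and we take $S|_C=0$. We set
$$\xi=|X|=|\nabla S|,\qquad \eta=\|DX\|,$$
and denote by $\phi^t$ the flow of $X$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to points tending to $C$. For instance $(DX)^2=o(1)$. We will often use that $\xi$ varies by a bounded factor in bounded time along any curve satisfying $|\gamma'|\leq2\xi(\gamma)$.

The vector $d=F(z)-z$ satisfies $d=X(z+d/2)=X(z)+\frac12DX(z)d+o(|d|)$. Since $(DX)^2=o(1)$, this gives
\begin{equation}\label{e1}
F(z)-z=\big(I+\tfrac12DX(z)\big)X(z)+o(\xi(z))=\phi^1(z)-z+o(\xi(z)).
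\end{equation}
In particular $\Delta$ and $\xi$ are comparable near $C$. Now expand $S$ at the midpoint of $z$ and $F(z)$. The first order term vanishes because $d$ is orthogonal to $\nabla S$ there, and the second order terms cancel. So
\begin{equation}\label{e2}
S(F(z))-S(z)=O(\xi(z)^3).
\end{equation}

The matrices $I+\frac t2DX$, $0\leq t\leq1$, have bounded inverses near $C$. By \eqref{e1} and (H2), after shrinking $U$, the field $X$ has index zero along every loop of $U\setminus K$. The same then holds for every continuous field $X+\beta\nabla S$. We deduce:

\smallskip
\noindent(P)\enskip \emph{A regular level of $S$ contains no closed curve. A trajectory of a $C^1$ field $X+\beta\nabla S$ meets a transverse arc of $U\setminus K$ at most once.}

\smallskip
Indeed, two successive intersections would give, as in the Poincar\'e--Bendixson theorem, a simple closed curve of index $1$.

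\begin{lemma}\label{shadow}
There exist $\mu\in(0,1/10)$, $T>0$ and a neighborhood of $C$ with the following property. Let $\gamma$ be a piecewise $C^1$ curve in this neighborhood, defined on $[0,t]$ with $t\geq T$, disjoint from $K$, and such that $|\gamma'-X(\gamma)|\leq\mu\,\xi(\gamma)$. If $|z-\gamma(0)|\leq\mu\,\xi(\gamma(0))$ and $|z'-\gamma(t)|\leq\mu\,\xi(\gamma(t))$, then $z\prec z'$.
\end{lemma}

\begin{proof}
Take $T=1+1/\mu$ and $n=\lfloor t\rfloor$, so that $1\leq t/n\leq1+\mu$. Set $z_0=z$, $z_n=z'$ and $z_i=\gamma(it/n)$ for $0<i<n$. By Gronwall's lemma and \eqref{e1},
$$|z_{i+1}-F(z_i)|\leq(c\mu+o(1))\,\Delta(z_{i+1}),$$
where $c$ does not depend on $\mu$. It is enough to choose $\mu<a/(2c)$.
\end{proof}

A \emph{gradient arc} is a non trivial arc of a trajectory of $\nabla S$. For $\kappa>0$, consider the $C^1$ vector fields
$$Y_\pm=X\pm\kappa\,\xi\,\nabla S$$
and their flows $\phi_\pm^t$. They satisfy
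\begin{equation}\label{e3}
dS(Y_\pm)=\pm\kappa\xi^3,\qquad|\operatorname{div}Y_\pm|\leq3\kappa\,\eta\,\xi .
\end{equation}

\begin{lemma}\label{step}
If $\kappa$ is large enough, the following holds for every $z\notin K$ close to $C$. There is $\tau\in[1/2,2]$ such that $\phi_+^\tau(z)$ is joined to $F(z)$ by a gradient arc of length $o(\xi(z))$, along which $S$ decreases. On this arc $S=S(z)+O(\xi(z)^3)$. The same is true for $\phi_-$, with $S$ increasing.
\end{lemma}

\begin{proof}
By \eqref{e1}, $\phi_+^1(z)=F(z)+o(\xi(z))$. On a disk centered at $F(z)$, whose radius is a small fixed multiple of $\xi(z)$, the fields $Y_+$ and $\nabla S$ are almost constant and almost orthogonal. So the trajectory of $z$ meets the gradient line of $F(z)$ at a time $\tau=1+o(1)$, at distance $o(\xi(z))$ from $F(z)$. By \eqref{e3}, $S(\phi_+^\tau(z))-S(z)$ is $O(\xi(z)^3)$ and is at least $c\kappa\xi(z)^3$, where $c>0$ does not depend on $\kappa$. For $\kappa$ large this exceeds the quantity in \eqref{e2}.
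\end{proof}

The numbers $\mu$, $T$ and $\kappa$ are now fixed.

\subsection{Blocks}
Set
$$w=\frac{\xi}{\eta+\sqrt\xi},\qquad\Phi=\xi\, w$$
outside $K$, and $w=\Phi=0$ on $K$. These functions are continuous. Since $DX$ is Lipschitz, $\eta w\leq\xi$ and $w^2\leq\xi$, there is $b>0$ such that, for $p$ near $C$,
\begin{equation}\label{e4}
|X-X(p)|\leq\xi(p)/100\quad\text{on }B(p,bw(p)).
\end{equation}
Set $M=100/(\mu b)$. From now on $h>0$ is a small number such that $h$ and $-h$ are regular values of $S$.

A \emph{gate} is a gradient arc on which $S$ runs from $-h$ to $h$. It is \emph{thin} if it contains a point where $\Phi>Mh$. By \eqref{e4}, every point $p$ near $C$ with $|S(p)|\leq h$ and $\Phi(p)>Mh$ lies on a thin gate, of length at most $3h/\xi(p)\leq3w(p)/M$.

\begin{lemma}\label{block}
For $h$ small there is a closed topological disk $N\subset\{|S|\leq h\}$, with $C\subset\inte(N)$, such that:
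\begin{enumerate}
\item $\partial N$ consists of an arc of $\{S=h\}$, an arc of $\{S=-h\}$ and two thin gates $I$ and $O$; the fields $X$ and $Y_\pm$ enter $N$ through $I$ and leave it through $O$;
\item $\Phi\leq2Mh$ on $N$, and $N$ converges to $C$ in the Hausdorff distance as $h\to0$;
\item for every regular value $t\in(-h,h)$, the set $N\cap\{S=t\}$ is one arc of trajectory of $X$, going from $I$ to $O$;
\item there is a rectangle $Q\subset N\setminus K$, which is a union of gates and has $O$ as a side, with the following property: for every $q\in O$ and $t\in(-h,h)$, some curve in $Q$ goes from $\{S=t\}$ to $q$ and satisfies $|\gamma'-X(\gamma)|\leq\mu\,\xi(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), $C$ has a small compact neighborhood $U_0\subset U$ whose frontier avoids $K$. For $h$ small, $\Phi>2Mh$ on $\partial U_0$. Consider the gates through the points of the compact set $U_0\cap\{|S|\leq h,\ \Phi\geq2Mh\}$. Their lower ends form a compact subset of the curve $\{S=-h\}$, contained in the open set of lower ends of thin gates. Cover this compact set by the interiors of finitely many disjoint closed arcs, all of whose points are lower ends of thin gates. Remove from $\{|S|\leq h\}$ the gates issued from these interiors, and let $N$ be the component of the remaining set that contains $C$.

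The set $N$ avoids $\partial U_0$, so it is a compact connected surface with right angled corners. It is bounded by level curves and thin gates, and $\Phi\leq2Mh$ on it. In particular $\xi^2=O(h)$ on $N$. So every Hausdorff limit of the sets $N$ is a connected subset of $K$ containing $C$, which proves (2).

The tangent to $\partial N$ turns in total by $2\pi\chi(N)$. In the frame $(X/\xi,\nabla S/\xi)$ it is constant along each side and turns by $\pi/2$ at each corner. The frame itself has index zero along each boundary component. Hence $N$ has $4\chi(N)$ corners. By (P) this number is positive. As $N$ is planar and connected, it is a disk with four corners. This proves (1), because the upper side is a trajectory of $X$ from one gate to the other, and $Y_\pm-X$ is tangent to the gates. The compact curve in (3) has two boundary points and, by (P), no closed component. So (3) holds.

To prove (4), take $p\in O$ with $\Phi(p)>Mh$. Follow the trajectory of $X$ backwards from $p$ for a length $bw(p)/2$. By \eqref{e4}, the gates through its points form a rectangle $Q\subset B(p,bw(p))\setminus K$. If $Q$ were not contained in $N$, then $I$ would be one of these gates, and $N$ would be the part of $Q$ between $I$ and $O$. This is impossible since $C\subset N$. Finally, for a suitable sign, the backward trajectory of $q$ under $X\pm\mu\nabla S$ reaches the level $t$ within a length $3h/(\mu\xi(p))\leq\frac3{100}bw(p)$. So it stays in $Q$ until then.
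\end{proof}

\subsection{Barriers}
We want trajectories of $Y_\pm$ that cross $N$ from $I$ to $O$. By \eqref{e3}, we have to control $\eta\xi$ and $\xi^3$. The next lemma does this on average, except near arcs of fixed points along which $F$ shears, where it gives a bound along each trajectory.

\begin{lemma}\label{valley}
There is $A>0$ with the following property. For every $\varepsilon>0$ there is a closed set $W$ such that, for $h$ small enough:
\begin{enumerate}
\item $\xi^2\leq A\,\eta\,|S|$ on $W$;
\item $\int\mathbf 1_W\,\eta\,\xi\,dt\leq A$ along every arc of trajectory of $Y_\pm$ contained in $N$;
\item $\iint_{N\setminus W}(\eta\,\xi+\xi^3/h)\,dx\,dy\leq\varepsilon h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c>0$ so small that, for every $z\in U_0$, the disk $B(z,10c\eta(z))$ lies in $U$ and $\|DX-DX(z)\|\leq\eta(z)/100$ on it. By Vitali's covering lemma, $U_0\cap\{\eta>0\}$ is covered by countably many disks $B_i=B(z_i,r_i)$, with $r_i=c\eta(z_i)$, such that the disks $B(z_i,r_i/5)$ are pairwise disjoint. In particular $\sum r_i^2<\infty$. This cover and the implied constants below are independent of $\varepsilon$ and $h$.

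On $N$ we have $\xi^2\leq2Mh(\eta+\sqrt\xi)$. So the integrand in (3) is $O(\eta\xi+\xi^{3/2})$. Where $\eta\leq\sqrt\xi$ we get $\xi^{3/2}\leq4Mh$, and the integrand is $O(h)$. It vanishes on $K$, and the area of $N\setminus K$ tends to $0$. So this part of $N$ contributes $o(h)$.

It remains to integrate $\eta\xi$ on $N'=N\cap\{\eta>\sqrt\xi\}$. On $N'\cap B_i$ we have $\xi^2\leq4Mh\eta=O(hr_i)$. Suppose that some component of $X$ has derivative at least $\eta(z_i)/2$, in absolute value, in a fixed direction throughout $B_i$. Such a direction always exists. Each line in this direction then meets $N'\cap B_i$ in a set of length $O(\sqrt{h/r_i})$, on which $\eta\xi=O(r_i\sqrt{hr_i})$. Hence
\begin{equation}\label{e5}
\text{the integral of $\eta\xi$ over the intersection of the line with $N'\cap B_i$ is $O(hr_i)$.}
\end{equation}
So $B_i$ contributes $O(hr_i^2)$. Fix $n$ such that the disks $B_i$ with $i>n$ contribute at most $\varepsilon h/2$ to (3).

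Let $i\leq n$. If $\overline{B_i}$ avoids $C$, it avoids $N$ for $h$ small, and we set $W_i=\emptyset$. Otherwise take $p\in\overline{B_i}\cap C$. As $DX(p)$ is nilpotent, there are direct orthonormal coordinates centered at $p$ in which $DX(p)(x,y)=(\pm\eta(p)y,0)$. The square $Q_i=[-3r_i,3r_i]^2$ contains $B_i$, and $\|DX-DX(p)\|\leq\eta(p)/40$ on it. So the first component of $X$ vanishes in $Q_i$ exactly on a graph $y=g(x)$. Set
$$J_i=\{x:(x,g(x))\in C\},\qquad W_i=\{(x,y)\in Q_i:x\in J_i\},\qquad W=\bigcup_{i\leq n}W_i .$$
If $x\in J_i$, then $X$ and $S$ vanish at $(x,g(x))$. Integrating vertically from this point gives, on $W_i$,
$$\big|X-(\pm\eta(p)(y-g(x)),0)\big|\leq\tfrac1{40}\eta(p)\,|y-g(x)|,\qquad|S|\geq\tfrac13\eta(p)(y-g(x))^2.$$
This proves (1).

It also shows that, for $h$ small, $Y_\pm$ is almost horizontal on the vertical segment from $(x,g(x))$ to any point $(x,y)$ of $N\cap W_i$, except at $(x,g(x))$ itself. By (P), a trajectory contained in $N$ meets each vertical segment of $W_i$ at most twice, once on each side of the graph. So its length in $W_i$ is $O(r_i)$. Since $\xi\leq|Y_\pm|$, the integral in (2) is $O(\sum r_i^2)$. This proves (2), with a constant independent of $\varepsilon$.

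Finally, $N$ converges to $C$. So the abscissae of the points of $(N\cap Q_i)\setminus W_i$ lie in a set $\{x:0<d(x,J_i)<o(1)\}$, whose measure tends to $0$ because $J_i$ is compact. By \eqref{e5}, applied to vertical lines, $(N'\cap B_i)\setminus W_i$ contributes $o(h)$. This proves (3).
\end{proof}

\begin{lemma}\label{barrier}
There is $\delta>0$ such that, for $h$ small, $N$ contains an arc $\gamma_+$ of trajectory of $Y_+$ and an arc $\gamma_-$ of trajectory of $Y_-$, both going from $I$ to $O$, with $\delta h\leq\pm S\leq h/2$ on $\gamma_\pm$.
\end{lemma}

\begin{proof}
We construct $\gamma_+$; the other case is symmetric. Set $\delta=\frac18e^{-\kappa A^2}$ and $j_0=\frac12e^{-3\kappa A}$. Apply Lemma \ref{valley} with $\varepsilon$ so small that
$$3\kappa e^{3\kappa A}\varepsilon/\delta\leq1/2,\qquad\kappa\varepsilon/(\delta j_0)\leq\delta .$$

For $s\in[\delta h,2\delta h]$, let $\gamma_s$ be the trajectory of $Y_+$ issued from the point of $I$ where $S=s$. Let $t_s\in(0,\infty]$ be the time at which it leaves $N$. The map $(s,t)\mapsto\gamma_s(t)$, $0\leq t<t_s$, is injective, since $Y_+$ enters $N$ through $I$. Its Jacobian $j(s,t)$, taken in absolute value, satisfies $j(s,0)=1$ and $\partial_tj=j\operatorname{div}Y_+$.

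The area of $N$ is finite, so $\int_0^{t_s}j\,dt<\infty$ for almost every $s$. By Lemma \ref{valley}(3), we can choose such an $s$ for which moreover
\begin{equation}\label{e6}
\int_0^{t_s}\mathbf 1_{N\setminus W}\,(\eta\xi+\xi^3/h)\,j\,dt\leq\varepsilon/\delta .
\end{equation}
Along this trajectory set $\alpha(t)=\int_0^t\mathbf 1_W\eta\xi\,dt$, so that $\alpha\leq A$. By \eqref{e3},
$$(je^{3\kappa\alpha})'\geq-3\kappa e^{3\kappa A}\,\mathbf 1_{N\setminus W}\,\eta\xi j .$$
With \eqref{e6} this gives $je^{3\kappa\alpha}\geq1/2$. Hence $j\geq j_0$, and therefore $t_s<\infty$.

Next, $S$ increases along the trajectory, and by Lemma \ref{valley}(1),
$$S'=\kappa\xi^3\leq\kappa A\,\alpha'S+\kappa\,\mathbf 1_{N\setminus W}\,\xi^3.$$
By \eqref{e6}, the integral of the last term is at most $\kappa h\varepsilon/(\delta j_0)\leq\delta h$. Gronwall's lemma gives $S\leq e^{\kappa A^2}\cdot3\delta h<h/2$. So the trajectory can leave $N$ only through $O$.
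\end{proof}

\section{Fundamental proposition}

We first show that $C$ lies in a trap with a single exit, and that every passage through this trap can be rerouted so as to avoid $K$.

\begin{lemma}\label{trap}
For every component $C$ of $K$ there exist a compact set $P$ and open sets $V$ and $E$ such that:
\begin{enumerate}
\item $C\subset V\subset P$ and $\inf_E\Delta>0$;
\item $F(P)\subset\inte(P)\cup E$;
\item $z\prec z'$ for all $z\in V\setminus K$ and $z'\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h$ small. The arcs $\gamma_\pm$ cut $N$ into three rectangles, and we let $P$ be the closed middle one. On the boundary of the upper rectangle $S\geq\delta h$. If $S$ vanished inside it, a regular level would contain a closed curve, contradicting (P). The same applies to the lower rectangle. So $C\subset\inte(P)$. Define
$$E=\bigcup_{q\in O,\ 0\leq t\leq2}B\big(\phi^t(q),\,\mu\,\xi(\phi^t(q))\big).$$
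Let $V\subset\inte(P)$ be an open neighborhood of $C$ such that $\phi^t(V)\cap Q=\emptyset$ for $0\leq t\leq T$. It exists because $X$ vanishes on $C$ and $Q\cap C=\emptyset$. Then (1) holds, provided that $\mu$ was chosen smaller than $1/(2\sup\eta)$, as we may assume.

To prove (2), let $z\in P$. If $z\in K$, then $F(z)=z\in\inte(P)$. Suppose that $z\notin K$ and, by symmetry, that $S(z)\geq0$. Join $z$ to $F(z)$ by the path of Lemma \ref{step}: a trajectory of $Y_+$ up to $\phi_+^\tau(z)$, followed by a descending gradient arc. As $\xi^2=O(h)$ on $N$, we have $S\geq-O(h^{3/2})>-\delta h$ along this path. So it avoids $\gamma_-$.

If the trajectory meets $O$ at a point $q$, then $F(z)=\phi^t(q)+o(\xi(q))$ for some $t\in[0,2]$, and $F(z)\in E$. Otherwise the trajectory stays in $P$, because it cannot cross $\gamma_+$ or leave through $I$. It ends at a point that is not on $I\cup O$. The gradient arc then avoids $I\cup O$, since the gates are themselves gradient arcs. Moreover $-\nabla S$ is transverse to $\gamma_+$ and points into $P$, as one sees at the end of $\gamma_+$ on $I$. So $F(z)\in\inte(P)$.

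To prove (3), let $z\in V\setminus K$, and let $z'\in E$ belong to the disk centered at $\phi^t(q)$. By Sard's theorem there are points $z_0\in V$, arbitrarily close to $z$, such that $s=S(z_0)$ is a regular value. The arc $N\cap\{S=s\}$ contains $z_0$ and ends with the subarc $Q\cap\{S=s\}$. Follow it from $z_0$ to the initial point of the curve of Lemma \ref{block}(4) that ends at $q$. This takes a time larger than $T$. Then follow that curve to $q$, and the flow of $X$ to $\phi^t(q)$. Lemma \ref{shadow} gives $z\prec z'$.
\end{proof}

\begin{proposition}\label{fundamental}
Under (H1) and (H2), there exist $\varepsilon>0$ and $d>0$ such that every periodic $\varepsilon$-chain of $F$ that is not contained in $K$ has diameter at most $d$.
\end{proposition}

\begin{proof}
As $\pi(K)$ is compact, there are finitely many triples $(P_i,V_i,E_i)$ given by Lemma \ref{trap} such that the integer translates of the $V_i$ cover $K$. Let $d$ be larger than the diameters of the $P_i$. Outside these translates $\Delta$ has a positive lower bound, and so does $\Delta\circ F\geq\Delta/k$. We can therefore choose $\varepsilon>0$ such that:

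\noindent-\enskip if $z$ lies in no translate of a set $V_i$ and $|z'-F(z)|<\varepsilon$, then $z\prec z'$;

\noindent-\enskip the $\varepsilon$-neighborhood of $F(P_i)$ is contained in $\inte(P_i)\cup E_i$, for every $i$.

Let $(z_n)_{n\in\Z}$ be a periodic $\varepsilon$-chain of diameter larger than $d$. We claim that if $z_n\notin K$, then $z_n\prec z_{n'}$ for some $n'>n$. If $z_n$ lies in no translate of a set $V_i$, take $n'=n+1$. If $z_n\in V_i+v$, the chain has to leave $P_i+v$. The first point $z_{n'}$ outside this set belongs to $E_i+v$, and Lemma \ref{trap}(3) applies.

Since $z_{n'}\notin K$, the claim can be iterated. The chain has finitely many points, so if one of them is outside $K$ we obtain $z\prec z$ for some $z$. This contradicts Lemma \ref{nocycle}.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{precise}}
Suppose that the first alternative fails. Then (H1) and (H2) hold, and Proposition \ref{fundamental} gives $\varepsilon$ and $d$. Fix $z_*\notin K$. Let $\Lambda$ be the set of $v\in\Z^2$ such that some $\varepsilon$-chain goes from $z_*$ to $z_*+v$. It is stable under addition.

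If $\Lambda$ were contained in no closed half-plane bounded by a line through the origin, there would be a relation $\sum n_iv_i=0$, with non zero vectors $v_i\in\Lambda$ and positive integers $n_i$. Multiplying it by a large integer $n$, we would get a periodic $\varepsilon$-chain through $z_*$ and $z_*+nn_1v_1$. Its diameter would exceed $d$. So there is a unit vector $u$ such that $\langle v,u\rangle\geq0$ on $\Lambda$.

The induced map of $\T^2$ preserves area, so its recurrent points are dense. As $\T^2$ is connected, any two of its points are joined by an $\varepsilon$-chain. By compactness, chains of bounded length join $\pi(z_*)$ to every point and every point to $\pi(z_*)$. Adding such chains at both ends of an $\varepsilon$-chain $(z_i)_{0\leq i\leq n}$, we see that $z_n-z_0$ is at bounded distance from $\Lambda$. Hence $\langle z_n-z_0,u\rangle\geq-D$ for some constant $D$. The last assertion follows, because the orbits of a map close to $F$ are $\varepsilon$-chains of $F$. \qed

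\subsection{Proof of Theorem \ref{main}}
Write $\rho=v/q$ with $v\in\Z^2$ and $q\geq1$. The map $F'\mapsto F'^q-v$ is continuous, and $\rho(F'^q-v)=q\rho(F')-v$. So we may suppose that $\rho=(0,0)$. If (H2) fails, every map close to $F$ has a fixed point, and $F$ is locked. Assume (H2). By Theorem \ref{precise}, it suffices to prove (H1). This is related to results of \cite{KT}; we give a direct argument.

By (F2) there are two periodic orbits in $\T^2$ with linearly independent rotation vectors. They avoid $\pi(K)$. The maps $(1-t)\Id+tF$, $0\leq t\leq1$, induce maps $f_t$ of $\T^2$ that fix $\pi(K)$ pointwise. Their derivatives are invertible there, because $DF-I$ is nilpotent on $K$. So $\pi(K)$ has an open neighborhood $W$ on which each $f_t$ is an embedding whose image avoids the two orbits.

Suppose that $W$ contains a non contractible loop. Then it contains a smooth simple one, $\Gamma$. Extend $(f_t|_\Gamma)$ to an isotopy of $\T^2$ that starts at the identity and is supported away from the two orbits. Lift it from the identity to an isotopy $(G_t)$ of $\R^2$. The map $G_1^{-1}\circ F$ fixes $\pi^{-1}(\Gamma)$ pointwise, and so preserves each complementary strip. All its rotation vectors are therefore parallel. But it coincides with $F$ above the two periodic orbits, which is a contradiction.

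So every loop of $W$ is contractible in $\T^2$. Take a neighborhood of $\pi(K)$ in $W$ that is a finite union of closed squares. The components of its preimage in $\R^2$ are compact, and (H1) follows. \qed

\subsection{Proof of Theorem \ref{holder}}
We begin by isolating the mechanism found in \cite{AL}.

\begin{lemma}\label{criterion}
Suppose that $G\in\mathcal H$ has the following properties.
\begin{enumerate}
\item $\fix(G)=\Z^2$, and $G+(\varepsilon,\varepsilon)$ has no fixed point for small $\varepsilon>0$.
\item $\rho(G+(\varepsilon,\varepsilon))\subset[0,\infty)^2$ for small $\varepsilon\geq0$.
\item Some orbit goes from $(0,1)$ to $(0,0)$, and some orbit goes from $(1,0)$ to $(0,0)$.
\item In $\T^2$ there is a periodic orbit with rotation vector $(1,0)$, and one whose rotation vector has positive second coordinate.
\end{enumerate}
Then $\rho(G)$ has non empty interior and $G$ is not locked at $(0,0)$.
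\end{lemma}

\begin{proof}
The first assertion follows from (1) and (4). If $(0,0)$ belonged to $\rho(G+(\varepsilon,\varepsilon))$, it would be an extremal point by (2). For $\varepsilon>0$ this is excluded by (1) and (F2).

Now take a small disk around $\pi(0)$. In each of the two homoclinic orbits given by (3), choose a long segment with both ends in this disk. Compose with a homeomorphism supported in the disk that sends the last point of each segment to its first point and fixes the intermediate points. This creates periodic orbits with rotation vectors $(0,-1/n)$ and $(-1/n',0)$, and keeps the orbits of (4). So $(0,0)$ is interior to the new rotation set.
\end{proof}

We will construct an area preserving homeomorphism $G$ satisfying these conditions, and an area preserving $\Theta\in\mathcal H$ such that $F=\Theta G\Theta^{-1}$ has the required regularity. This is enough, because conjugation by $\Theta$ preserves rotation sets and the property of being locked. All modifications are made $\Z^2$-periodically.

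Set $\lambda(r)=\exp((\log r)^2)$. For $z$ near $0$ we write $\lambda$ for $\lambda(|z|)$. We write $u\lesssim v$ if $|u|\leq|z|^{-n}|v|$ for some $n$ independent of $z$, and $u\approx v$ if also $v\lesssim u$. Every positive power of $\lambda$ dominates every power of $1/|z|$. If $r$ is comparable to $|z|$, then $\lambda(r)\approx\lambda$, $|\lambda'(r)|\approx\lambda$ and $\lambda^{(j)}(r)\lesssim\lambda$ for all $j$. We will use the following fact.

\smallskip
\noindent$(*)$\enskip \emph{Let $v$ be smooth outside $0$, with $v(0)=0$ and $D^jv\lesssim\lambda^{j-2}$ for $j=0,1,2$. Then $v$ is $C^{1+\alpha}$ for every $\alpha<1$.}

\smallskip
Indeed, let $|z'|\leq|z|$. If $|z-z'|\leq|z|/2$, then
$$|Dv(z)-Dv(z')|\lesssim\min(\lambda^{-1},|z-z'|)\leq\lambda^{\alpha-1}|z-z'|^\alpha.$$
Otherwise it suffices to note that $Dv(z)=O(|z|)$.

\smallskip
\noindent\emph{Step 1: a flow.} Let $\sigma$ be a smooth non decreasing function with $\sigma(r)=\lambda(r)^{-3}$ near $0$ and $\sigma(r)=1$ for $r\geq1/10$. Set $H(z)=\frac12(y-x)\sigma(|z|)$ on $[-\frac12,\frac12]^2$, and extend $H$ so that $H-\frac12(y-x)$ is $\Z^2$-periodic. In the square, its Hamiltonian vector field is
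$$Z=\tfrac12\sigma\cdot(1,1)+\frac{(y-x)\,\sigma'}{2|z|}\,(y,-x).$$
Let $B$ be the time one map. Outside $\Z^2$, the function $x+y$ increases strictly along trajectories.

Call a polygonal path \emph{transverse} if $y-x$ is strictly monotone along it, and it is radial in the disks of radius $1/10$ centered on $\Z^2$. Then $H$ is strictly monotone along it, with non zero derivative outside $\Z^2$. As $B$ preserves $H$, a transverse arc disjoint from $\Z^2$ is free for $B$.

Let $\Gamma_1$ be the broken line through the points $(0,j)$ and $(-\frac18,j+\frac12)$, $j\in\Z$. Let $\Gamma_2$ be its mirror image in the diagonal. Both are transverse. The closed regions to the right of $\Gamma_1$ and above $\Gamma_2$ are mapped into themselves by $B$, and also by the translations by $(\varepsilon,\varepsilon)$, $\varepsilon\geq0$.

Consider the cones $\mathcal C_1=\{|x|\leq|y|/10\}$ and $\mathcal C_2=\{|y|\leq|x|/10\}$, and the linear forms $\ell_1=y-2x$ and $\ell_2=x-2y$. The formula for $Z$ gives, near $0$,
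\begin{equation}\label{e7}
Z\lesssim\lambda^{-3},\qquad\ell_i(Z)\leq-\tfrac12\lambda^{-3}\quad\text{on }\mathcal C_i .
\end{equation}

\smallskip
\noindent\emph{Step 2: the conjugacy.} Let $R$ be a function that is homogeneous of degree one, smooth and positive outside $0$, and equal to $|\ell_i|$ on $\mathcal C_i$. Define an angle $\theta$ by $d\theta=(|z|/R)^2\,d\arg z$, so that the area form is $R\,dR\wedge d\theta$. In these coordinates set
$$\Theta(R,\theta)=(R,\theta+\Omega(R)),$$
where $\Omega$ is smooth on $(0,\infty)$, equals $\lambda$ near $0$ and vanishes outside a small neighborhood of $0$. Then $\Theta$ is an area preserving homeomorphism, smooth outside $\Z^2$, and $D^j\Theta^{\pm1}\lesssim\lambda^j$.

It follows that $D^j(H\circ\Theta^{-1})\lesssim\lambda^{j-3}$. By $(*)$, the Hamiltonian vector field of $H\circ\Theta^{-1}$ is $C^{1+\alpha}$ for all $\alpha<1$. So is its time one map $\Theta B\Theta^{-1}$.

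\smallskip
\noindent\emph{Step 3: orbits on the axes.} Let $e$ be one of the four half-axes. On the half-cone around $e$, normalize $\theta$ to vanish on $e$, and set $\psi=\theta+\lambda(R)$. Up to a constant, $\psi(z)$ is the angle of $\Theta(z)$. By \eqref{e7}, along the flow near $0$ we have $\dot\theta\lesssim\lambda^{-3}$ and $\dot R\approx\lambda^{-3}$. Hence $\dot\psi\approx\lambda^{-2}$. The function $\psi$ increases along the flow if $e$ is a positive half-axis, and decreases if $e$ is a negative one.

On $e$ the function $\psi=\lambda(R)$ is a coordinate tending to $+\infty$ at $0$. For $z\in e$ near $0$, let $\zeta(z)\in e$ be the point where $\psi$ equals $\psi(B(z))$. Then $\lambda(R(\zeta(z)))-\lambda(R(B(z)))=\theta(B(z))\lesssim\lambda^{-3}$. So the values of $R$ at $\zeta(z)$ and $B(z)$ differ by $\lesssim\lambda^{-4}$, and
$$|\Theta(\zeta(z))-\Theta(B(z))|\lesssim\lambda^{-4},\qquad\psi(\zeta(z))-\psi(z)\approx\lambda^{-2}.$$

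Choose $z_0\in e$ close to $0$. If $e$ is positive, the points $z_k=\zeta^k(z_0)$, $k\geq0$, converge to $0$. If $e$ is negative, the intermediate value theorem gives points $z_k$, $k\leq0$, converging to $0$, with $\zeta(z_{k-1})=z_k$. For $k\geq1$ in the first case, and $k\leq0$ in the second, let $D_k$ be the Euclidean disk with center $\Theta(z_k)$ and radius $|z_k|^n\lambda(|z_k|)^{-2}$, where $n$ is a large fixed integer.

On $\Theta^{-1}(D_k)$, the function $\psi$ differs from $\psi(z_k)$ by less than a third of $|\psi(z_{k\pm1})-\psi(z_k)|$; here $z_1=\zeta(z_0)$. Also $R-R(z_k)\lesssim\lambda^{-2}$ there, and so $\theta\lesssim\lambda^{-1}$. Therefore the sets $\Theta^{-1}(D_k)$, which we call the \emph{small disks}, are pairwise disjoint. If $z_0$ is close enough to $0$, they lie in the \emph{narrow cone} of slope $1/100$ around $e$.

The point $\Theta(B(z_{k-1}))$ is at distance $\lesssim\lambda^{-4}$ from the center of $D_k$, whose radius is $\approx\lambda^{-2}$. Take the time one map of a linear Hamiltonian, cut off at the scale of $D_k$, that sends this point to the center. Let $\widehat g$ be the product of all these maps, over all $k$ and the four half-axes. By scaling,
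$$D^j(\widehat g-\Id)\lesssim\lambda^{-4}\lambda^{2j}\leq\lambda^{j-2}\qquad(j=0,1,2).$$
By $(*)$, $\widehat g$ is an area preserving diffeomorphism of class $C^{1+\alpha}$ for all $\alpha<1$. The map $g=\Theta^{-1}\widehat g\Theta$ is supported in the small disks and satisfies
\begin{equation}\label{e8}
g(B(z_{k-1}))=z_k,\qquad R\circ g-R\lesssim\lambda^{-4}.
\end{equation}

\smallskip
\noindent\emph{Step 4: connecting the orbits.} Let $a$ and $b$ be the points $z_0$ of the negative and of the positive vertical half-axis. Let $a'$ be the first forward $B$-iterate of $a$ outside the narrow cone, and $b'$ the first backward iterate of $b$ outside it. These points exist and tend to $0$ with $a$ and $b$. Indeed $H$ is constant along the flow, $|H|$ is comparable to $|z|\sigma(|z|)$ in $\mathcal C_1$, and $x+y$ increases strictly. The steps of $B$ are $o(|z|)$, so $a'$ and $b'$ satisfy $|x|<|y|/50$. Since $\psi$ is monotone along the flow, the iterates $B(a),\dots,a'$ and $b',\dots,b$ avoid the small disks.

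Let $A_1$ be the following arc from $a'+(0,1)$ to $b'$. It goes radially away from $(0,1)$ to height $3/4$, then straight to the point of height $1/4$ on the ray through $b'$, and then radially to $b'$. Define $A_2$ in the same way for the horizontal half-axes. Let $A_3$ be the segment from $(\frac14,\frac34)$ to $(\frac34,\frac14)$.

These three arcs are transverse, hence free for $B$. Their integer translates are pairwise disjoint. They avoid the translates of $\Gamma_1$, of $\Gamma_2$, of the small disks, of the iterates above other than the ends of the arcs, and of the points $(\frac18,\frac58)$ and $(\frac58,\frac18)$. Enclose the arcs in three closed topological disks with the same properties, called the \emph{large disks}. Let $g'$ be a smooth area preserving diffeomorphism, supported in the large disks, that sends the initial point of each arc to its final point. Set
$$G=g'\circ g\circ B.$$
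Then $F=\Theta G\Theta^{-1}=(\Theta g'\Theta^{-1})\circ\widehat g\circ(\Theta B\Theta^{-1})$ has the required regularity, since $g'$ is the identity near $\Z^2$.

\smallskip
\noindent\emph{Step 5: the conditions of Lemma \ref{criterion}.} Condition (3) holds by construction. Condition (2) holds because $g$ and $g'$ preserve each side of $\Gamma_1$ and $\Gamma_2$.

On the lines $y-x\in\frac12+\Z$, the map $B$ is the translation by $(\frac12,\frac12)$. So $G(\frac34,\frac14)=(\frac34,\frac14)+(1,0)$ and $G^2(\frac18,\frac58)=(\frac18,\frac58)+(1,1)$. This gives (4).

For (1), let $z\notin\Z^2$. If $B(z)$ lies in a large disk, then $|G(z)-z|$ is bounded below by a positive constant, because these disks are compact and free for $B$. If $B(z)$ lies in a small disk of the cone $\mathcal C_i$, then \eqref{e7} and \eqref{e8} give $\ell_i(G(z)-z)<0$, whereas $\ell_i(-\varepsilon,-\varepsilon)=\varepsilon$. In the remaining case $G(z)=B(z)$, and $x+y$ increases. So $G(z)-z\neq(-\varepsilon,-\varepsilon)$ for all small $\varepsilon\geq0$. \qed

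\subsection{Proof of Theorem \ref{analytic}}
Set $s=\sin^2\pi x$, $t=\sin^2\pi y$ and $p=\frac38\sin2\pi x\,\sin2\pi y$, so that $|p|\leq\frac32\sqrt{st}$. Define
$$Z=(Z_1,Z_2)=(-s^2+4st-pt,\ -t^2+4st-ps),\qquad\beta(u)=2\sin^{2n}\pi u .$$
Fix $\tau>0$ small, so that $B=\Id+\tau Z$ is a diffeomorphism. The integer $n$ will be chosen large afterwards. Define $F(x,y)=(x',y')$ by
$$(x_1,y_1)=B(x,y),\qquad x'=x_1+\beta(y_1),\qquad y'=y_1+\beta(x').$$
This is an analytic diffeomorphism that belongs to $\mathcal H$ and fixes $\Z^2$. We check the conditions of Lemma \ref{criterion}.

\smallskip
\noindent(1)\enskip Suppose that $F(z)=z-(\varepsilon,\varepsilon)$, with $z\notin\Z^2$ and $\varepsilon\geq0$. This means that
$$\tau Z_1+\beta(y_1)=\tau Z_2+\beta(x')=-\varepsilon,$$
so $Z_1,Z_2\leq0$. Assume first that $t\geq s$. From $Z_1\leq0$ we get $3st\leq pt$, hence $s\leq t/4$. Therefore
$$\beta(x')\geq\tau(Z_1-Z_2)=\tau(t-s)(t+s-p)\geq\tfrac3{16}\tau t^2 .$$
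But $|x'-x|=\varepsilon\leq\tau|Z_1|\leq7\tau t^2$. So $|\sin\pi x'|\leq\frac23\sqrt t$ for $\tau$ small, and $\beta(x')\leq2(\frac49)^nt^2$. This is a contradiction for $n$ large. If $s\geq t$, the same argument applies to $\beta(y_1)$, using $|y_1-y|=\tau|Z_2|\leq7\tau s^2$.

\smallskip
\noindent(2)\enskip The map $B$ preserves the lines $x=j$ and $y=j$, $j\in\Z$, and $\beta\geq0$. So $F+(\varepsilon,\varepsilon)$ maps the half-planes $x\geq j$ and $y\geq j$ into themselves.

\smallskip
\noindent(3)\enskip Near $0$ we have $F^{\pm1}(z)=z\pm\tau Z(z)+O(|z|^6)$, uniformly in $n\geq3$. For $u=x/y$ small, $F^{\pm1}$ therefore changes $y$ and $u$ by
$$\mp\tau\pi^4y^4\big(1+O(u^2+y^2)\big)\qquad\text{and}\qquad\mp\tau\pi^4y^3\big(\tfrac u2+O(u^2+y^2)\big).$$
So there are $\delta,y_0>0$, independent of $n$, with the following property. The sector $\{|u|\leq\delta,\ 0<y\leq y_0\}$ is mapped into itself by $F$, and its points converge to $0$. The opposite sector has the same property for $F^{-1}$.

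Choose an orbit of $B$ in $\{0\}\times(0,1)$ that avoids $y=1/2$. A finite part of it goes from the interior of the repelling sector at $(0,1)$ to the interior of the attracting sector at $(0,0)$. As $n\to\infty$, the map $F$ converges to $B$ uniformly near these finitely many points. So for $n$ large an orbit of $F$ joins the two sectors. The horizontal axis is treated in the same way.

\smallskip
\noindent(4)\enskip Use $(x,y_1)$ as coordinates; note that $y=y_1+O(\tau)$. The equation $F(z)=z+(1,0)$ reads
$$\tau Z_1+\beta(y_1)-1=0,\qquad\tau Z_2+\beta(x)=0.$$
Consider the rectangle $0\leq x\leq\frac14$, $\frac12\leq y_1\leq\frac{11}{20}$. The first function is positive for $y_1=\frac12$, and negative for $y_1=\frac{11}{20}$ if $n$ is large. The second one is negative for $x=0$ and positive for $x=\frac14$. By the Poincar\'e--Miranda theorem they have a common zero. Exchanging the roles of $x$ and $y_1$ gives a solution of $F(z)=z+(0,1)$. \qed

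\end{document}
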